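# Independent Set is 29/28-hard and Dominating Set is 20/19-hard for Cubic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Maximum Independent Set, Minimum Vertex Cover, Minimum Dominating Set and Maximum Cut are APX-hard on graphs of degree three. The known lower bounds on their approximation ratios are 95/94, 100/99, 391/390 and 152/151. We raise these to 29/28, 34/33, 20/19 and 101/100, assuming NP ≠ ZPP, for cubic graphs of arbitrarily large girth. All four bounds come from one reduction from Unique Games. It shows that regular graphs that nearly cover a given Ramanujan graph are hard to distinguish from graphs that obey a first moment bound for random regular graphs.

## 1 Introduction

Alimonti and Kann [1] proved that Maximum Independent Set, Minimum Vertex Cover, Minimum Dominating Set and Maximum Cut are APX-hard on *cubic* (3-regular) graphs. These are standard starting points for other reductions, and it is a long-standing problem to find out how well they can be approximated. We write all ratios as numbers above 1. The ratios $6/5+\epsilon$ for independent set and $7/6+\epsilon$ for vertex cover are achievable [6], and so is $1/0.9326$ for maximum cut [13].

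Explicit lower bounds were given by Berman and Karpinski [7, 8] and by Chlebík and Chlebíková [11, 12]. Such reductions replace each variable of a constraint system by a gadget called an amplifier. Most of the resulting graph consists of amplifiers, so only a small gap remains. The table compares the best bounds known to us for maximum degree 3 with those proved here.

| Problem | Earlier bound | This paper |
|---|---|---|
| Maximum Independent Set | $95/94\approx1.0106$ [11] | $29/28\approx1.0357$ |
| Minimum Vertex Cover | $100/99\approx1.0101$ [11] | $34/33\approx1.0303$ |
| Minimum Dominating Set | $391/390\approx1.0026$ [12] | $20/19\approx1.0526$ |
| Maximum Cut | $152/151\approx1.0066$ [8] | $101/100=1.01$ |

Our construction has no gadgets. It gives types to half-edges and joins half-edges of matching types at random. The work lies in a global analysis, which shows that for a 'no'-instance the types are useless to a solution. The counting argument that excludes good solutions in a random regular graph then excludes them in our graph too. The general result (Theorem 6) holds for every degree, and its hypothesis is an eigenvalue condition on a small matrix.

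We do not determine the exact approximation thresholds. Our reduction is randomized, so we assume NP ≠ ZPP where the earlier bounds assume P ≠ NP. We also use the recent proof [21] of Khot's Unique Games Conjecture [14]. Without that preprint, our results are Unique Games hardness results.

The closest earlier work is that of Kunisky and Yu [16], which builds on Bandeira et al. [5]. They conjecture that a noisy random lift of a Ramanujan graph cannot be distinguished efficiently from a random regular graph. From this they deduce that certifying bounds on random graphs is hard. The idea of planting a solution through a Ramanujan graph is taken from these papers, and the planted values 17/18 for cuts and 1/4 for dominating sets appear in [16]. Theorem 6 is a worst-case counterpart of their conjecture. It does not imply the conjecture.

Several other ingredients have precedents. The types are drawn by a long code test in the style of [15, 22]. Random sampling was used to lower degrees by Trevisan [23]; see [2, 10] for Unique Games hardness in bounded degree graphs. Our main information inequality is a discrete relative of an inequality for Gaussian waves that Backhausz and Szegedy [3] proved using Fisher information. The three counting bounds in Section 6 are versions of first moment bounds for random cubic graphs, namely those for independent sets [9, 18, 4], dominating sets [19] and cuts [17].

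Section 2 fixes notation and Section 3 describes the graph. Section 4 analyzes it for games of small value, and Section 5 for games of value close to 1. Section 6 derives the general theorem and the four ratios.

## 2 Preliminaries

Fix $d\ge3$. A *degree matrix* is a square matrix $B$ of nonnegative integers with row sums $d$, together with a positive probability vector $p$ such that $p_sB_{st}=p_tB_{ts}$ for all $s,t$. Its eigenvalues are real. It is *Ramanujan* if the eigenvalue $d$ is simple and all others have absolute value at most $2\sqrt{d-1}$. Then $p$ is rational. A $d$-regular graph on $n$ vertices *follows $B$ up to $\delta$* if its vertices can be split into classes $V_s$ of size $p_sn$ with the following property: apart from at most $\delta n$ *exceptional* vertices, each vertex of $V_s$ has exactly $B_{st}$ neighbors in $V_t$, for all $t$.

An *arc* is a pair $a=(s,t)$ with $B_{st}>0$. Its *tail* is $s$ and its *reverse* is $\bar a=(t,s)$. On the set $A$ of arcs, the distribution $m(s,t)=p_sB_{st}/d$ is invariant under reversal. Define a distribution $\mu$ on $A^d$ as follows: draw $s$ from $p$, take $B_{st}$ copies of $(s,t)$ for each $t$, and order these $d$ arcs at random. Let $\mu_\eta=(1-\eta)\mu+\eta\,m^{\otimes d}$. Every marginal of $\mu$ and of $\mu_\eta$ is $m$.

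Let $C$ be a finite set of *symbols* with an involution $z\mapsto\bar z$. A *weight function* is a symmetric function $w:C^d\to[0,\infty)$. A *marking* of a $d$-regular multigraph gives a symbol to every half-edge, so that the two halves of each edge get $z$ and $\bar z$ for some $z$. Its weight is the product, over all vertices, of $w$ applied to the symbols at that vertex. The *partition function* $Z_w(G)$ is the total weight of all markings of $G$. Put
$$P_w(y)=\sum_{c\in C^d}w(c)\,y_{c_1}\cdots y_{c_d},\qquad \rho(w)=\max\Big\{P_w(y): y\ge0,\ y_z=y_{\bar z},\ \sum_z y_z^2\le1\Big\}.$$
For a random $d$-regular multigraph, the expectation of $Z_w$ is at most $\rho(w)^n$ times a polynomial. (This is Claims 1 and 2 below with a single type.)

A *unique game* is a bipartite graph with sides $U$ and $V$, with a permutation $\pi_{uv}$ of $[R]$ for each edge. A labeling $\ell:U\cup V\to[R]$ satisfies $uv$ if $\ell(u)=\pi_{uv}(\ell(v))$. The *value* of the game is the largest fraction of edges satisfied by a labeling.

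**Theorem 1 ([21])** *For every $0<\gamma<1/2$ there are a constant $R$ and a polynomial time reduction from 3SAT to unique games with $R$ labels, which maps satisfiable formulas to games of value at least $1-\gamma$ and other formulas to games of value at most $\gamma$.*

We may assume that all vertices of $U$ have the same degree $D$, if parallel edges are allowed. To see this, let $D$ be the maximum degree. Replace each $u\in U$ of degree $k$ by $k$ copies, where the $i$th copy receives $D$ edges by running cyclically through the edges of $u$, starting at the $i$th. The value does not decrease, and it at most doubles.

Entropy $H$ and mutual information $I$ use natural logarithms. For finitely valued random variables $c,Y,S$ and any real function $\theta$, nonnegativity of relative entropy gives
$$H(c\mid S)+\mathbb E\,\theta(c,S)\le \mathbb E\log\sum_{c'}e^{\theta(c',S)},\tag{1}$$
$$I(c;Y\mid S)\ge\mathbb E\,\theta(c,Y,S)-\mathbb E\log\sum_y\Pr(Y=y\mid S)\,e^{\theta(c,y,S)}.\tag{2}$$

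For analysis on $(A^R,m^{\otimes R})$ we follow [20, Chapters 8 and 10]. A function has an orthogonal decomposition $f=\sum_{S\subseteq[R]}f^{=S}$. The operator $T_r$ resamples each coordinate with probability $1-r$, so $T_rf=\sum_Sr^{|S|}f^{=S}$. We write $L_lf=\sum_{S\ni l}f^{=S}$. We use *hypercontractivity* in the following form: for every $r<1$ there is $q>2$, depending only on $r$ and $m$, such that $\|T_rf\|_q\le\|f\|_2$ for all $R$ and $f$.

## 3 The Construction of a Regular Graph

Fix a Ramanujan degree matrix $B$, a rational $\eta\in(0,1)$ and an integer $g\ge4$. Given a unique game, consider the following experiment.

Choose $u\in U$ uniformly, and choose $d$ edges at $u$ uniformly and independently, with other ends $v_1,\ldots,v_d$. Write $\beta=(u,v_1,\ldots,v_d)$. Independently choose a $d\times R$ array $X$ of arcs, whose columns are independent with distribution $\mu_\eta$. Define $x_i\in A^R$ by $x_i(l)=X(i,\pi_{uv_i}(l))$. The *type* of row $i$ is $\tau_i=(v_i,x_i)$.

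The reverse $\bar\tau$ of a type $\tau=(v,x)$ is obtained by reversing every arc of $x$. Since $x_i$ has distribution $m^{\otimes R}$ and is independent of $\beta$, the types $\tau$ and $\bar\tau$ are equally likely. For constant $R$, all outcomes $(\beta,X)$ have probabilities that are multiples of $1/N$, for an integer $N$ polynomial in the size of the game.

**Construction** Let $n$ be a multiple of $2N$. A cycle is *short* if its length is less than $g$. Loops and pairs of parallel edges count as cycles.

1. For each outcome $(\beta,X)$, create $n\Pr(\beta,X)$ vertices. Give each of them $d$ half-edges, of types $\tau_1,\ldots,\tau_d$.

2. For each pair $\{\tau,\bar\tau\}$, join the half-edges of type $\tau$ to those of type $\bar\tau$ by a uniformly random perfect matching. If $\tau=\bar\tau$, use a uniformly random perfect matching within this type. Call the multigraph $G_0$.

3. If $G_0$ has more than $\sqrt n$ short cycles, repeat Step 2.

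4. While some edge $xy$ lies on a short cycle, choose an edge $x'y'$ at distance at least $g$ from it that lies on no short cycle. Replace these two edges by $xx'$ and $yy'$.

Let $G$ be the result.

**Lemma 2** *If $n$ exceeds a suitable polynomial in $N$, then Step 3 accepts $G_0$ with probability at least $1/2$, and Step 4 ends after at most $\sqrt n$ replacements with a simple $d$-regular graph of girth at least $g$.*

*Proof:* Every type that occurs has at least $n/N$ half-edges. So the expected number of cycles of length $k<g$ is at most $(d^2n)^k(n/N-2g)^{-k}\le(2d^2N)^k$. Markov's inequality gives the first statement.

In Step 4, only $O(\sqrt n)$ edges are close to $xy$ or lie on short cycles, so $x'y'$ exists. A new cycle contains an old path from $\{x,y\}$ to $\{x',y'\}$, or an old path from $x'$ to $y'$ that avoids the edge $x'y'$. In both cases it is not short. So each replacement lowers the number of short cycles. □

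## 4 Bounding the Partition Function for a Game of Small Value

We start with the only place where the eigenvalues of $B$ matter. Let $\mathcal H$ be the space of functions on $A$ with mean zero, with the inner product given by $m$. Define $J$ on $\mathcal H$ by $(Jh)(a)=h(\bar a)$.

**Proposition 3** *There is a self-adjoint operator $M$ on $\mathcal H$ with $0\preceq M\preceq \mathrm{Id}$ such that:*

(i) *$M+JMJ=\mathrm{Id}$.*

(ii) *If $(a_1,\ldots,a_d)$ has distribution $\mu_\eta$, then for all $h_1,\ldots,h_d\in\mathcal H$,*
$$\mathbb E\Big(\sum_i(Mh_i)(a_i)\Big)^2\le\sum_i\langle h_i,Mh_i\rangle.$$

*Proof:* Let $P$ be the orthogonal projection of $\mathcal H$ onto the functions that depend only on the tail, and let $Q=\mathrm{Id}-P$. Take a basis of eigenvectors $\phi_k$ of $B$ for the eigenvalues $\lambda_k\ne d$, orthonormal with respect to $p$. Put $e_k(s,t)=\phi_k(s)$. The $e_k$ form an orthonormal basis of the range of $P$, and $\langle e_k,Je_l\rangle$ is $\lambda_k/d$ if $k=l$ and 0 otherwise. So the planes spanned by $e_k$ and $Je_k$ are mutually orthogonal, and invariant under $P$ and $J$. On their orthogonal complement $P$ vanishes, and there we set $M=\frac12\mathrm{Id}$.

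Consider one plane, and write $\lambda_k=d\cos\omega$ with $\sin\omega>0$. In a suitable orthonormal basis starting with $e_k$, we have $P=\mathrm{diag}(1,0)$ and $J$ as below, and we define
$$J=\begin{pmatrix}\cos\omega&\sin\omega\\ \sin\omega&-\cos\omega\end{pmatrix},\qquad M=\frac12\mathrm{Id}+\frac{d-2}{2d\sin\omega}\begin{pmatrix}-\sin\omega&\cos\omega\\ \cos\omega&\sin\omega\end{pmatrix}.$$
The last matrix anticommutes with $J$, which gives (i). Its eigenvalues are $\pm1$. So $0\preceq M\preceq\mathrm{Id}$ holds if $\sin\omega\ge(d-2)/d$, and this is exactly the condition $\lambda_k^2\le4(d-1)$.

The diagonal entries of $M$ on each plane are $1/d$ and $(d-1)/d$. Hence $\|PM^{1/2}\|^2=\|PMP\|\le1/d$ and $\|QM^{1/2}\|^2\le(d-1)/d$. For every $h\in\mathcal H$ it follows that
$$\|PMh\|^2\le\tfrac1d\langle h,Mh\rangle,\qquad\|QMh\|^2\le\tfrac{d-1}d\langle h,Mh\rangle.\tag{3}$$

Under $\mu$, the arcs share their tail and are drawn without replacement. So for $i\ne j$ and $\psi,\psi'\in\mathcal H$,
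$$\mathbb E\,\psi(a_i)\psi'(a_j)=\langle P\psi,P\psi'\rangle-\tfrac1{d-1}\langle Q\psi,Q\psi'\rangle.$$
Let $h_0$ be the average of $h_1,\ldots,h_d$. Expanding the square and using (3), the left side of (ii) under $\mu$ is
$$d^2\|PMh_0\|^2+\tfrac d{d-1}\sum_i\|QM(h_i-h_0)\|^2\le d\langle h_0,Mh_0\rangle+\sum_i\langle h_i-h_0,M(h_i-h_0)\rangle.$$
The last expression equals $\sum_i\langle h_i,Mh_i\rangle$. Under $m^{\otimes d}$, the left side of (ii) is $\sum_i\|Mh_i\|^2$, which obeys the same bound since $M^2\preceq M$. □

The rest of this section is devoted to the following lemma.

**Lemma 4** *Let $w$ be a strictly positive weight function and let $\delta>0$. There is $\gamma>0$, depending only on $B,\eta,w,\delta$, with the following property. If the game has value at most $\gamma$ and $n$ exceeds a suitable polynomial in $N$, then with probability at least $3/4$,*
$$\log Z_w(G)\le(\log\rho(w)+\delta)\,n.$$

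Informally, a marking can exploit the types by correlating its symbols with them. This makes the matchings more likely to respect it, which is a gain on each of the $dn/2$ edges. It also leaves fewer markings to choose from, which is a loss at each of the $n$ vertices. We reveal $X$ one column at a time, and Proposition 3 shows that the loss outweighs the gain to second order. Higher order terms matter only if one column is influential for two different rows. That would give a good labeling of the game.

Let $c=(c_1,\ldots,c_d)$ be random symbols, distributed jointly with the outcome $(\beta,X)$ of the experiment. Call $c$ *admissible* if the following two conditions hold.

- The joint distribution is unchanged when the $c_i$, the $v_i$ and the rows of $X$ are permuted simultaneously.
- The pairs $(c_1,\tau_1)$ and $(\bar c_1,\bar\tau_1)$ have the same distribution.

Define
$$F(c)=H(c\mid\beta,X)-\tfrac d2H(c_1\mid\tau_1)+\mathbb E\log w(c).$$

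**Claim 1** *For $G_0$ as drawn in Step 2, $\mathbb E\,Z_w(G_0)\le n^{O(N)}\exp(n\sup_cF(c))$, where $c$ ranges over admissible symbols.*

*Proof:* Group the assignments of symbols to half-edges by recording how many vertices of each outcome receive each tuple in $C^d$. There are $n^{O(N)}$ groups. Fix a group containing an assignment that some matching respects. Pick a uniform vertex and reorder its half-edges at random. Its outcome and symbols, reordered in this way, define an admissible $c$.

The usual bound on multinomial coefficients shows that the group has at most $\exp(nH(c\mid\beta,X))$ members. Here we use that the random reordering cannot lower this conditional entropy. Each member has weight $\exp(n\,\mathbb E\log w(c))$.

Let $n_\tau$ count the half-edges of type $\tau$, and let $n_{\tau,z}$ count those among them with symbol $z$. For $\tau\ne\bar\tau$, the matching between $\tau$ and $\bar\tau$ respects the assignment with probability $\prod_zn_{\tau,z}!/n_\tau!$. For $\tau=\bar\tau$, the probability is the square root of this expression up to a factor $n^{O(1)}$, since $(k-1)!!$ is within a polynomial factor of $\sqrt{k!}$. By Stirling's formula, the product of these probabilities is at most $n^{O(N)}\exp(-\frac{dn}2H(c_1\mid\tau_1))$. □

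**Claim 2** *For admissible $c$, we have $H(c\mid\beta)-\frac d2H(c_1\mid v_1)+\mathbb E\log w(c)\le\log\rho(w)$.*

*Proof:* Put $y^v_z=\Pr(c_1=z\mid v_1=v)^{1/2}$. Then $y^v$ is a nonnegative unit vector, and $y^v_z=y^v_{\bar z}$ by admissibility. Let $y^u$ be the average of $y^v$ over the edges at $u$. It is feasible in the definition of $\rho(w)$.

The left side of the claim equals $H(c\mid\beta)+\mathbb E\log\big(w(c)\prod_iy^{v_i}_{c_i}\big)$. By (1) and concavity of the logarithm, this is at most
$$\log\mathbb E\sum_{c'\in C^d}w(c')\prod_iy^{v_i}_{c'_i}=\log\mathbb E\,P_w(y^u)\le\log\rho(w).$$
The equality holds because the $v_i$ are independent given $u$. □

The left side of Claim 2 exceeds $F(c)$ by $I(c;X\mid\beta)-\frac d2I(c_1;x_1\mid v_1)$. Our goal is therefore to show that, for small $\gamma$, every admissible $c$ satisfies
$$I(c;X\mid\beta)\ge\tfrac d2\,I(c_1;x_1\mid v_1)-\delta/2.\tag{4}$$

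First replace each $c_i$ independently, with probability $\zeta|C|$, by a uniform symbol. This preserves admissibility. By Fano's inequality, it changes the difference of the two sides of (4) by at most $\delta/8$, if $\zeta>0$ is small in terms of $d$, $|C|$ and $\delta$. From now on $c$ denotes the new symbols. The functions
$$f_z(v,x)=\Pr\big(c_1=z\mid\tau_1=(v,x)\big)$$
are then at least $\zeta$. Below, $K$ denotes constants that depend only on $B$, $C$ and $\zeta$.

Let $\mathrm{Stab}(r)=\mathbb E\sum_z\sum_Sr^{|S|}\|f_z(v_1,\cdot)^{=S}\|_2^2$. This function is nondecreasing on $[0,1]$, with values in $[0,1]$. Let $k_0$ be a large integer. For $\varepsilon=(\eta/2)^k$ with $1\le k\le k_0$, the intervals $[1-2\varepsilon,1-\eta\varepsilon]$ have disjoint interiors. So we can choose one of these $k_0$ values of $\varepsilon$ such that
$$\mathrm{Stab}(1-\eta\varepsilon)-\mathrm{Stab}((1-\varepsilon)^2)\le1/k_0.\tag{5}$$

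Obtain $X'$ from $X$ by resampling each column from $\mu_\eta$ with probability $\varepsilon$, using fresh randomness. Let $\tau'_i=(v_i,x'_i)$ be the corresponding types, and let $f'_z(v,\cdot)=T_{1-\varepsilon}f_z(v,\cdot)$. Then $\Pr(c_i=z\mid\tau'_i)=f'_z(\tau'_i)$, and the distribution of $(c_i,\tau'_i)$ is invariant under reversal. Since $X'$ is independent of $c$ given $(\beta,X)$,
$$I(c;X\mid\beta)=I(c;X'\mid\beta)+I(c;X\mid\beta,X').\tag{6}$$
We bound the second term first.

**Claim 3** $I(c;X\mid\beta,X')\ge\frac d2\big(H(c_1\mid\tau'_1)-H(c_1\mid\tau_1)\big)-K/\sqrt{k_0}$.

*Proof:* Apply (2) with $\theta=\frac12\sum_i\log\big(f_{c_i}(\tau_i)/f'_{c_i}(\tau'_i)\big)$. Its expectation is the main term of the claim.

The last term of (2) involves only the distribution of $X$ given $(\beta,X')$. By symmetry, we may generate $X$ by resampling columns of $X'$. Let $W$ be the set of resampled columns that are drawn from the part $m^{\otimes d}$ of $\mu_\eta$. Each column lies in $W$ with probability $\eta\varepsilon$. Let $\tilde f_{i,z}$ be the conditional expectation of $f_z(\tau_i)$ given $\beta$, $X'$, $W$ and the columns of $X$ outside $W$.

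Under this conditioning the rows of $X$ are independent. So for any fixed symbols, Jensen's inequality bounds the conditional expectation of $e^\theta$ by
$$\prod_i\big(\tilde f_{i,c_i}/f'_{c_i}(\tau'_i)\big)^{1/2}\le1+K\sum_{i,z}|\tilde f_{i,z}-f'_z(\tau'_i)|.$$
Hence the last term of (2) is at most $K\sum_{i,z}\mathbb E|\tilde f_{i,z}-f'_z(\tau'_i)|$.

Now $f'_z(\tau'_i)$ is the conditional expectation of $\tilde f_{i,z}$ given $(\beta,X')$. Moreover, $\sum_z\mathbb E\tilde f_{i,z}^2=\mathrm{Stab}(1-\eta\varepsilon)$ and $\sum_z\mathbb E f'_z(\tau'_i)^2=\mathrm{Stab}((1-\varepsilon)^2)$. So $\sum_z\mathbb E(\tilde f_{i,z}-f'_z(\tau'_i))^2\le1/k_0$ by (5). The Cauchy–Schwarz inequality completes the proof. □

For the first term of (6) we need test functions for a single column. Let $s\in(0,1)$ be small. For $h\in\mathcal H$ with $\zeta\le1+h\le1/\zeta$, define $\mathrm{KL}(h)=\langle1+h,\log(1+h)\rangle$ and
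$$\theta_h=\begin{cases}Mh-\frac12\langle h,Mh\rangle&\text{if }\|h\|\le s,\\[2pt] \frac12\log(1+h)&\text{otherwise.}\end{cases}$$

**Claim 4** *For such functions $h,h_1,\ldots,h_d$:*

(i) *$\frac12\big(\langle1+h,\theta_h\rangle+\langle1+Jh,\theta_{Jh}\rangle\big)\ge\frac12\mathrm{KL}(h)-Ks\|h\|^2$.*

(ii) *If $(a_1,\ldots,a_d)$ has distribution $\mu_\eta$, then*
$$\log\mathbb E\exp\sum_i\theta_{h_i}(a_i)\le Ks\sum_i\|h_i\|^2+K\cdot\mathbf 1\big[\|h_i\|>s^3\text{ for at least two }i\big].$$

*Proof:* Since $A$ is a fixed finite set, $|h|$, $|Mh|$ and $|\theta_h|$ are all pointwise at most $K\|h\|$.

(i) If $\|h\|>s$, the left side equals $\frac12\mathrm{KL}(h)$. Otherwise it equals $\frac14\|h\|^2$ by Proposition 3(i), while Taylor's formula gives $\mathrm{KL}(h)\le\frac12\|h\|^2+K\|h\|^3$.

(ii) Suppose that all norms are at most $s$. The variable $Y=\sum_i(Mh_i)(a_i)$ has mean zero, and $|Y|\le K\max_i\|h_i\|$. By Taylor's formula and Proposition 3(ii),
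$$\log\mathbb E\,e^Y\le\tfrac12\sum_i\langle h_i,Mh_i\rangle+K\max_i\|h_i\|^3.$$
The constant terms of the $\theta_{h_i}$ cancel the first sum, and the bound follows.

Now suppose that $\|h_i\|>s$ for some $i$. We have $\mathbb E\exp\theta_{h_i}(a_i)=\mathbb E\sqrt{1+h_i(a_i)}\le1$. So the left side is at most $K\sum_{j\ne i}\|h_j\|$. If all these other norms are at most $s^3$, this is at most $Ks\|h_i\|^2$. Otherwise the indicator is 1, and the left side is at most $K$. □

Reveal the columns of $X'$ in a uniformly random order, chosen independently of everything else. This induces an order on the coordinates of $x'_i$, which is again uniform and independent of $(c_i,\tau'_i)$.

Fix a row $i$ and a step $k\in[R]$. Let $\varphi_z$ be the conditional expectation of $f'_z(\tau'_i)$ given $v_i$, the induced order, and the first $k-1$ revealed coordinates of $x'_i$. Let $\varphi_z+\partial_z(a)$ be the conditional expectation given, in addition, that the $k$th revealed coordinate is $a$. Then $\partial_z\in\mathcal H$. Put
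$$h_{ik}=\partial_{c_i}/\varphi_{c_i},\qquad\Delta_{ik}=\Big(\sum_z\|\partial_z\|^2\Big)^{1/2}.$$
We have $\zeta\le1+h_{ik}\le1/\zeta$ and $\|h_{ik}\|\le\Delta_{ik}/\zeta$. Martingale increments are orthogonal, so $\sum_k\mathbb E\Delta_{ik}^2\le1$. Note that $\Delta_{ik}$ does not depend on $c$. Let $\Gamma$ be the expected number of steps $k$ at which $\Delta_{ik}>\zeta s^3$ for at least two rows $i$.

**Claim 5** $I(c;X'\mid\beta)\ge\frac d2\big(H(c_1\mid v_1)-H(c_1\mid\tau'_1)\big)-Ks-K\Gamma$.

*Proof:* Condition on the order and apply the chain rule over the $R$ steps. Let $(a_1,\ldots,a_d)$ be the column revealed at step $k$. Given $\beta$, the order and the earlier columns, it has distribution $\mu_\eta$. Bound the $k$th term of the chain rule by (2), with $\theta=\sum_i\theta_{h_{ik}}(a_i)$. By Claim 4(ii), the last terms of (2) add up to at most $Ks+K\Gamma$.

It remains to bound the expectations of the $\theta$. Condition on $c_i$, $v_i$, the induced order and the earlier coordinates of $x'_i$. By Bayes' rule, $a_i$ then has density $1+h_{ik}$ with respect to $m$. This has two consequences:
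$$\mathbb E\,\theta_{h_{ik}}(a_i)=\mathbb E\langle1+h_{ik},\theta_{h_{ik}}\rangle,\qquad\sum_k\mathbb E\,\mathrm{KL}(h_{ik})=H(c_1\mid v_1)-H(c_1\mid\tau'_1).$$
Reversing $(c_i,\tau'_i)$ preserves its distribution and turns $h_{ik}$ into $Jh_{ik}$. So these two functions have the same distribution, and Claim 4(i) gives
$$\sum_k\mathbb E\,\theta_{h_{ik}}(a_i)\ge\tfrac12\big(H(c_1\mid v_1)-H(c_1\mid\tau'_1)\big)-Ks.$$
Summing over $i$ proves the claim. □

The value of the game enters only in the next claim.

**Claim 6** *For fixed $B,\zeta,s,\varepsilon$, we have $\Gamma\to0$ as $\gamma\to0$, uniformly over $R$, the game and $c$.*

*Proof:* Let $r=\sqrt{1-\varepsilon}$, and let $q>2$ be given by hypercontractivity for $r$. Define
$$\iota_v(l)=\sum_z\|L_lT_rf_z(v,\cdot)\|_2^2.$$
Then $\iota_v(l)\le1$. Also $\sum_l\iota_v(l)\le1/\varepsilon$, because $t(1-\varepsilon)^t\le1/\varepsilon$ for all $t\ge0$. For a column $j$, write $\iota_{ij}=\iota_{v_i}(\pi_{uv_i}^{-1}(j))$.

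Condition on $\beta$ and the order. Suppose that step $k$ reveals column $j$, and put $l=\pi_{uv_i}^{-1}(j)$. As a function of $x'_i$, the increment $\partial_z$ is a conditional expectation of $L_lf'_z(v_i,\cdot)=T_rL_lT_rf_z(v_i,\cdot)$. So its $q$-norm is at most $\|L_lT_rf_z(v_i,\cdot)\|_2$. Jensen's and Minkowski's inequalities now give $\mathbb E\Delta_{ik}^q\le\iota_{ij}^{q/2}$. By Markov's inequality and the symmetry between the rows,
$$\Gamma\le d^2(\zeta s^3)^{-q}\,\mathbb E\sum_j\min(\iota_{1j},\iota_{2j})^{q/2}.$$
For every $b>0$, we have $\min(\iota_{1j},\iota_{2j})^{q/2}\le b^{q/2-1}\iota_{1j}+b^{-2}\iota_{1j}\iota_{2j}$, as one sees by comparing the minimum with $b$.

Label the vertices of $V$ independently, giving $v$ the label $l$ with probability at least $\varepsilon\iota_v(l)$. Label each $u$ so as to satisfy one uniformly chosen edge at $u$. The expected fraction of satisfied edges is at least $\varepsilon^2\,\mathbb E\sum_j\iota_{1j}\iota_{2j}$, and at most $\gamma$. Therefore
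$$\Gamma\le d^2(\zeta s^3)^{-q}\big(b^{q/2-1}/\varepsilon+\gamma/(b\varepsilon)^2\big).$$
Take $b=\gamma^{1/3}$. □

We can now fix the constants. Choose $k_0$ and $s$ so that the errors $K/\sqrt{k_0}$ and $Ks$ in Claims 3 and 5 are each at most $\delta/8$. Then choose $\gamma$ so that $K\Gamma\le\delta/8$ for each of the $k_0$ possible values of $\varepsilon$. Substituting Claims 3 and 5 into (6) proves (4) for the original symbols.

By (4) and Claim 2, every admissible $c$ has $F(c)\le\log\rho(w)+\delta/2$. Apply Claim 1 and Markov's inequality, and note that Step 3 at most doubles the probability of any event. With probability at least $3/4$,
$$\log Z_w(G_0)\le(\log\rho(w)+\delta/2)\,n+O(N\log n).$$
A replacement in Step 4 changes $Z_w$ by a bounded factor, because $w$ is positive and the markings before and after correspond bijectively, with changes at only four vertices. So Step 4 adds $O(\sqrt n)$ to this bound. For $n$ a large enough polynomial in $N$, the two error terms together are at most $\delta n/2$. Lemma 4 follows.

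## 5 Constructing a Partition from a Labeling of the Game

In the other direction, a labeling selects one coordinate of every type. At almost every vertex, the selected coordinates all come from the same column of $X$.

**Lemma 5** *If the game has value at least $1-\gamma$, then $G$ follows $B$ up to $(d+1)(d\gamma+\eta)+4/\sqrt n$, whichever matchings are chosen.*

*Proof:* Let $\ell$ be an optimal labeling. Give each half-edge of type $(v,x)$ the arc $x(\ell(v))$. The two halves of each edge of $G_0$ get reverse arcs. Put a vertex in class $V_s$ if the arc on its first half-edge has tail $s$. In the experiment this arc has distribution $m$, so $|V_s|=p_sn$.

Call a vertex *good* if its tuple of arcs is in the support of $\mu$. With probability at least $1-d\gamma$, the labeling satisfies all $d$ edges chosen in the experiment. The tuple is then column $\ell(u)$ of $X$, which is drawn from $\mu$ with probability $1-\eta$. So at most $(d\gamma+\eta)n$ vertices are not good.

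A good vertex in $V_s$ has $B_{st}$ half-edges with arc $(s,t)$. If such a half-edge leads to a good vertex, that vertex lies in $V_t$. So a vertex is not exceptional in $G_0$ if it and all its neighbors are good. Step 4 affects at most $4\sqrt n$ further vertices. □

## 6 Conclusion of the Proof

**Theorem 6** *Let $B$ be a Ramanujan degree matrix with row sums $d\ge3$, let $w$ be a weight function, and let $\delta>0$ and $g\ge4$. There is a randomized algorithm, running in expected polynomial time, that maps a 3SAT formula to a $d$-regular graph $G$ of girth at least $g$ with the following properties, where $n=|V(G)|$.*

(i) *If the formula is satisfiable, then $G$ always follows $B$ up to $\delta$.*

(ii) *Otherwise, $Z_w(G)\le(\rho(w)+\delta)^n$ with probability at least $3/4$.*

*Proof:* Adding a small positive constant to $w$ does not decrease $Z_w$, and changes $\rho(w)$ arbitrarily little. So we may assume that $w$ is positive. Choose $\eta$ small in terms of $d$ and $\delta$. Then choose $\gamma$ small enough for Lemmas 4 and 5. Apply Theorem 1, followed by the construction of Section 3 with $n$ a large enough polynomial in $N$. □

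For each application we need one matrix $B$ and one weight function $w$.

**Theorem 7** *Let $g\ge4$ and $\delta>0$. For each line of the following table, there is a reduction as in Theorem 6 from 3SAT to cubic graphs of girth at least $g$ that achieves the stated gap.*

| | Satisfiable | Not satisfiable |
|---|---|---|
| Independence number, divided by $n$ | $\ge8/17-\delta$ | $\le0.45433$ |
| Domination number, divided by $n$ | $\le1/4+\delta$ | $\ge0.2632$ |
| Fraction of edges in a maximum cut | $\ge17/18-\delta$ | $\le0.93509$ |

*Proof:* In each case we list the nonzero values of $w$ up to the order of its arguments. Symbols that are listed without a barred partner are fixed by the involution. We bound $\rho(w)$ strictly, so the term $\delta$ in Theorem 6(ii) can be absorbed.

CASE 1: independent sets. Let
$$B=\begin{pmatrix}1&2&0&0\\1&0&2&0\\0&2&0&1\\0&0&3&0\end{pmatrix},\qquad p=\tfrac1{17}(3,6,6,2).$$
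The characteristic polynomial is $(x-3)(x^3+2x^2-3x-2)$. At $-2\sqrt2,-1,0,2$, the cubic factor takes the values $14-10\sqrt2,\,2,\,-2,\,8$. These alternate in sign, so $B$ is Ramanujan. If $G$ follows $B$ up to $\delta$, then the non-exceptional vertices of $V_2\cup V_4$ form an independent set of size at least $(8/17-\delta)n$.

Take symbols $a,\bar a,b,\bar b,e$, let $\kappa=1.06$, and set
$$w(a,a,a)=\kappa^3,\quad w(a,a,b)=\tfrac3{20}\kappa^2,\quad w(\bar a,\bar a,\bar a)=\kappa^{-3},\quad w(\bar a,\bar a,e)=\tfrac12\kappa^{-2},\quad w(\bar b,e,e)=\tfrac56.$$
Let $S$ be a maximum independent set of $G$, of size $\alpha n$. Call a vertex outside $S$ *private* if it has exactly one neighbor in $S$, and let $k(S)$ be the number of private vertices. No vertex of $S$ has two private neighbors. Indeed, $G$ has no triangles, so that vertex could be exchanged for both of them.

Mark the edges outside $S$ with $e$. Mark the edges from $S$ to private vertices with $b,\bar b$, and the other edges leaving $S$ with $a,\bar a$. In both cases the unbarred symbol is placed at $S$. The powers of $\kappa$ cancel along each edge, and $(3-6\alpha)n$ half-edges are marked $e$. So this marking has weight $2^{-(3-6\alpha)n}\,2^{-k(S)}$.

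We claim that $\sum_S2^{-k(S)}\ge1$, where $S$ ranges over the maximum independent sets. Give the vertices independent uniform priorities in $[0,1]$. In a maximum independent set of largest total priority, every private vertex has lower priority than its neighbor in the set. For a fixed $S$ this event has probability $2^{-k(S)}$, since the pairs are disjoint. The claim follows, and so $Z_w(G)\ge2^{-(3-6\alpha)n}$.

To bound $\rho(w)$, put $X=\sqrt2y_a$, $Y=\sqrt2y_b$ and $W=y_e$. By homogeneity we may assume $X^2+Y^2+W^2=1$. Then
$$P_w\le0.718X^3+0.6675X^2W+0.1788X^2Y+1.768\,YW^2.$$
Let $t=Y^2+W^2$. Suppose first that $t\ge1/2$. The first term is at most $0.359X$. By the Cauchy–Schwarz inequality and $YW^2\le0.385\,t^{3/2}$, the other terms add up to at most $0.692\sqrt t$. Hence $P_w\le(0.359^2+0.692^2)^{1/2}<0.78$.

Suppose now that $t\le1/2$. We use the identity
$$t\,(1960Y+378W)-3364\,YW^2=(7Y-3W)^2(40Y+42W).$$
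Its right side is nonnegative, so
$$P_w\le0.718(1-t)X+(0.6675-0.4687t)W+(0.1788+0.8515t)Y.$$
Apply the Cauchy–Schwarz inequality with $X^2+3W^2+3Y^2=1+2t$. This gives
$$P_w^2\le(1+2t)(0.6747-1.138t+0.8305t^2).$$
The right side increases up to its only local maximum, near $t=0.0858$, where it is below $0.6833$. At $t=1/2$ it is below $0.63$. Thus $\rho(w)<0.827$. In the situation of Theorem 6(ii) we obtain $2^{-(3-6\alpha)}\le0.827$, and so $\alpha\le0.45433$.

CASE 2: dominating sets. Let $B=\left(\begin{smallmatrix}0&3\\1&2\end{smallmatrix}\right)$ and $p=(\frac14,\frac34)$. The eigenvalues are $3$ and $-1$. If $G$ follows $B$ up to $\delta$, then $V_1$ together with the exceptional vertices is a dominating set.

Take symbols $a,\bar a,o,e$. A triple over $\{a,o\}$ with $k$ entries $a$ gets weight $2\cdot11^{k-3}$. A triple over $\{\bar a,e\}$ with $k\ge1$ entries $\bar a$ gets weight $11^{1-k}$. Given a dominating set $S$, mark the edges inside $S$ with $o$, the edges outside $S$ with $e$, and the edges leaving $S$ with $a,\bar a$. This marking has weight $11^n(2/11^4)^{|S|}$.

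We have
$$P_w=2(y_a+y_o/11)^3+3y_ay_e^2+\tfrac3{11}y_a^2y_e+\tfrac1{121}y_a^3.$$
Put $X^2=2y_a^2+y_o^2$, and assume $X^2+y_e^2=1$. Then $y_a\le X/\sqrt2$, $\,y_a+y_o/11\le(\frac12+\frac1{121})^{1/2}X$, and $Xy_e\le\frac12$. Hence
$$P_w\le X\big(0.7277X^2+2.1214(1-X^2)+0.0682\big)=X(2.1896-1.3937X^2)<1.057.$$
In the situation of Theorem 6(ii), it follows that $|S|/n\ge\log(11/1.057)/\log(11^4/2)>0.2632$.

CASE 3: cuts. Let $B=\left(\begin{smallmatrix}B_0&B_1\\B_1&B_0\end{smallmatrix}\right)$, where
$$B_0=\mathrm{diag}(1,0,0,0),\qquad B_1=\begin{pmatrix}0&2&0&0\\1&0&1&1\\0&2&1&0\\0&1&0&2\end{pmatrix},\qquad p=\tfrac1{12}(1,2,1,2,1,2,1,2).$$
The eigenvalues of $B$ are those of $B_0+B_1$ and $B_0-B_1$. The characteristic polynomial of $B_0+B_1$ is $(x-3)(x-1)(x^2-3)$. That of $B_1-B_0$ is $x^4-2x^3-6x^2+10x+1$. At $-2\sqrt2,-1,1,2,2\sqrt2$, the latter takes the values $17+12\sqrt2,\,-12,\,4,\,-3,\,17-12\sqrt2$. These alternate in sign, so $B$ is Ramanujan. If $G$ follows $B$ up to $\delta$, then the cut between the first four and the last four classes misses at most $(n/6+3\delta n)/2$ edges. This is a fraction $1/18+\delta$ of all edges.

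Take symbols $a,\bar a,e_1,e_2$, let $\kappa=95/311$, and set
$$w(a,a,a)=w(\bar a,\bar a,\bar a)=1,\qquad w(a,a,e_1)=w(\bar a,\bar a,e_2)=\kappa.$$
In a maximum cut, each vertex meets at most one uncut edge. Mark the cut edges with $a$ on the first side and $\bar a$ on the second. Mark the uncut edges with $e_1$ or $e_2$ according to their side. If a fraction $\sigma$ of the edges is uncut, this marking has weight $\kappa^{3\sigma n}$.

Put $X=\sqrt2y_a$ and $Y^2=y_{e_1}^2+y_{e_2}^2$, and assume $X^2+Y^2=1$. Then $P_w\le(X^3+3\kappa X^2Y)/\sqrt2$. As a function of $t=Y/X$, this bound has a derivative with the sign of $\kappa-t-2\kappa t^2$. So it is largest at $t=5/19$, and
$$\rho(w)\le\frac{6859}{311\sqrt{772}}<0.79377.$$
In the situation of Theorem 6(ii), it follows that $\sigma\ge\log(0.79377)/(3\log\kappa)>0.06491$. □

**Corollary 8** *Let $g\ge4$. Unless NP = ZPP, no polynomial time algorithm achieves any of the following approximation ratios on cubic graphs of girth at least $g$: 29/28 for Maximum Independent Set, 34/33 for Minimum Vertex Cover, 20/19 for Minimum Dominating Set, or 101/100 for Maximum Cut.*

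*Proof:* Vertex covers are the complements of independent sets, and
$$\frac{8/17}{0.45433}>\frac{29}{28},\qquad\frac{1-0.45433}{9/17}>\frac{34}{33},\qquad\frac{0.2632}{1/4}>\frac{20}{19},\qquad\frac{17/18}{0.93509}>\frac{101}{100}.$$
So for small $\delta$, such an algorithm separates the two cases in the corresponding line of Theorem 7. Run it on $G$, and accept the formula if the construction takes much longer than expected. Satisfiable formulas are always accepted, and the others are rejected with probability at least $1/2$. Thus NP ⊆ coRP, which implies NP = ZPP. □
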